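\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\ }}{\mbox{\,$\blacksquare$}\par\medskip}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ck}{\mathcal{K}}
\allowdisplaybreaks

\begin{document}

\title{A Round-Robin Proof of the Capacity of\\ Private Information Retrieval from Coded Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit private information retrieval (PIR) of one out of $M$ messages that are stored on $N$ non-colluding databases with an $(N,K)$ MDS code. Banawan and Ulukus proved that the capacity is $(1+R_c+\cdots+R_c^{M-1})^{-1}$, where $R_c=\frac{K}{N}$. We give a short, self-contained proof of this theorem for all parameters and all linear MDS codes. In our scheme, a database lists each stored symbol of a message $K$ times, keeps every $N$th entry of the list, and adds up the kept entries of all messages within each frame of $N-K$ positions. The user can decode because fewer than $N$ consecutive integers are distinct modulo $N$. The scheme needs no dummy symbols, no query matrices and no reduction by $\gcd(N,K)$. The converse is a single chain of entropy inequalities, and it needs neither symmetrization nor Han's inequality.
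\end{abstract}

\section{Introduction}

Private information retrieval (PIR), introduced by Chor et al.\ \cite{Chor}, asks how a user can fetch one of $M$ messages from $N$ databases while hiding its choice from each of them. For long messages, a scheme is judged by the number of desired symbols that it delivers per downloaded symbol, and the best possible value is called the capacity. Sun and Jafar \cite{SunJafar} found the capacity when every database holds a copy of every message.

To save space, a storage system may replace the copies by an $(N,K)$ MDS code of rate $R_c=\frac{K}{N}$. For such systems, \cite{Tajeddine} achieves the rate $1-R_c$, and Banawan and Ulukus \cite{BU} show that the capacity is $(1+R_c+\cdots+R_c^{M-1})^{-1}$. Their scheme is built up over $M$ rounds and $K$ repetitions on messages of $KN^M$ symbols, and its rate is evaluated through binomial sums. Their original converse symmetrizes the scheme, settles $M=2$ separately, and then removes two messages at a time.

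Both halves have since been shortened. On the converse side, the shortest proof that we know of is the one written out in \cite[Section~2.2]{XuZhang}. It derives a recursion for the joint entropy of the answers by averaging over all sets of $K$ databases and applying Han's inequality. On the achievability side, \cite{TSC} finds a very simple scheme for replicated storage by letting the answer length depend on the query. \cite[Construction~A]{Zhou} and \cite{Zhu} carry this idea over to coded storage, and theirs are the simplest capacity-achieving schemes that we know of. Both divide $N$ and $K$ by their greatest common divisor, pad every message with dummy rows, and read the padded messages through a matrix of row indices. They then count how many databases meet a dummy row in each round, and how many meet each real row over all rounds.

In this paper, we simplify both halves further. For achievability, we list every row of a message $K$ times, and deal the list of the desired message to the databases in round-robin order. A row occupies $K$ consecutive positions and a round, which we call a frame, occupies $N-K$ consecutive positions. Neither can reach the same database twice, and this is all that decoding requires. The padding, the index matrix, the gcd reduction and the counting arguments that go with them (\cite[Lemma~1]{Zhou}, \cite[Section~IV-A]{Zhu}) are no longer needed. For the converse, we run the recursion on the sum of the individual answer entropies instead of their joint entropy. This sum does not depend on the desired message, so no symmetrization is needed. Keeping its $K$ largest terms takes the place of subset averaging and Han's inequality.

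The remaining ingredients are borrowed. Shifting one coordinate of a random key by the database index, and not sending empty sums, are ideas of \cite{TSC} that are also used in \cite{Zhou,Zhu}. Our computation of the mean download is that of \cite{Zhu}. Decoding the interference from $K$ databases and cancelling it at the others goes back to \cite{Tajeddine,BU}. Dividing one message both into rows and into rounds of a different length appears in \cite{Freij,Byzantine}, in schemes whose rate does not depend on $M$. In the converse, conditioning on the messages successively is due to \cite{SunJafar}. The independence of any $K$ answers is due to \cite{BU}, and our sum of entropies is the unsymmetrized form of the quantity used there. We prove everything that we use, apart from the basic properties of entropy.

\section{System Model}

We work in the model of \cite{BU}. Fix integers $M\geq 1$ and $1\leq K\leq N$, and vectors $\bh_1,\dots,\bh_N\in\mathbb{F}_q^K$ of which any $K$ are linearly independent. Thus, a vector $\bw\in\mathbb{F}_q^K$ is determined by any $K$ of its coded symbols $\bh_1^T\bw,\dots,\bh_N^T\bw$. We call this the MDS property.

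The messages $W_1,\dots,W_M$ are independent, uniformly random $\tilde{L}\times K$ matrices over $\mathbb{F}_q$. Entropies are taken to base $q$, so that $H(W_m)=L=K\tilde{L}$. We write $\bw_j^{[m]}\in\mathbb{F}_q^K$ for row $j$ of $W_m$, and $W_{1:m}$ for $(W_1,\dots,W_m)$, which is empty if $m=0$. Database $n$ holds the symbol $\bh_n^T\bw_j^{[m]}$ of every row, i.e., it stores
\begin{align}
\by_n=(W_1\bh_n,\dots,W_M\bh_n).
\end{align}

A user who wants $W_i$ draws queries $Q^{[i]}=(Q_1^{[i]},\dots,Q_N^{[i]})$ independently of the messages. Database $n$ receives $Q_n^{[i]}$ and returns $A_n^{[i]}=\phi_n(Q_n^{[i]},\by_n)$, where $\phi_n$ is a fixed function. We write $A^{[i]}=(A_1^{[i]},\dots,A_N^{[i]})$. \emph{Privacy} means that, for each $n$, the distribution of $Q_n^{[i]}$ is the same for all $i$. \emph{Reliability} means that
\begin{align}\label{reliability}
H(W_i|A^{[i]},Q^{[i]})=0,\qquad i\in\{1,\dots,M\}.
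\end{align}
The rate of a scheme is
\begin{align}\label{rate}
R=\frac{L}{\sum_{n=1}^N H(A_n^{[i]})},
\end{align}
which does not depend on $i$, by privacy. The capacity $C$ is the supremum of these rates, taken over all message sizes and all private and reliable schemes.

\section{Main Result}

\begin{theorem}[Banawan and Ulukus \cite{BU}]\label{thm}
For every $M$ and every $(N,K)$ storage code as above, with $R_c=\frac{K}{N}$,
\begin{align}\label{capacity}
C=\left(1+R_c+\cdots+R_c^{M-1}\right)^{-1}.
\end{align}
That is, $C=\frac{1-R_c}{1-R_c^M}$ if $K<N$, and $C=\frac{1}{M}$ if $K=N$.
\end{theorem}

Sections~\ref{sec:ach} and \ref{sec:conv} contain the whole proof. We make two remarks about its scope. First, the scheme works over the field of the given storage code, and the converse allows arbitrary, possibly nonlinear, answers. Second, the scheme accepts any message size $L$ that is divisible by both $K$ and $N-K$. If the download is measured by its mean length, then the scheme is already optimal at $L=\mathrm{lcm}(K,N-K)$. This is the message size reached in \cite{Zhou,Zhu}, and here it comes with no extra work.

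\section{Achievability Proof}\label{sec:ach}

If $K=N$, then the databases store $ML$ symbols in total, and downloading all of them gives the rate $\frac{1}{M}$. In the rest of this section, we assume that $K<N$.

\subsection{Achievable Scheme}

Let $L$ be a common multiple of $K$ and $N-K$. For each message, list its rows in order, writing each of them $K$ times:
\begin{align}
\bx_t^{[m]}=\bw_{\lceil t/K\rceil}^{[m]},\qquad t\in\{1,\dots,L\}.
\end{align}
Cut the positions $1,\dots,L$ into \emph{frames} of $N-K$ consecutive integers. All congruences below are modulo $N$. The user retrieves $W_i$ as follows.

\begin{enumerate}
\item \textit{Queries:} The user picks $\bu$ uniformly from $\mathbb{Z}_N^M$ and sends
\begin{align}
Q_n^{[i]}=\bu+n\be_i
\end{align}
to database $n$, where $\be_i$ is the $i$th unit vector. This query is uniform on $\mathbb{Z}_N^M$ for every $i$, so the scheme is private.

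\item \textit{Answers:} On receiving a query $\bv$, database $n$ keeps the positions $t\equiv v_m$ of each message $m$. For each frame $F$ in turn, it returns the symbol
\begin{align}\label{answer}
a_n(F)=\sum_{m=1}^M\ \sum_{t\in F:\ t\equiv v_m}\bh_n^T\bx_t^{[m]},
\end{align}
unless this sum has no terms. The user can tell from $\bv$ which frames are skipped, and sets $a_n(F)=0$ for them.

\item \textit{Removing the interference:} Position $t$ of the desired message is kept by exactly one database, namely $n(t)\equiv t-u_i$. Hence,
\begin{equation}\label{key}
\text{fewer than $N$ consecutive positions go to distinct databases.}
\end{equation}
Of the other messages, all databases keep the same positions. Therefore, with $\bz_F=\sum_{m\neq i}\sum_{t\in F:\,t\equiv u_m}\bx_t^{[m]}$, we have
\begin{align}\label{cases}
a_n(F)=\begin{cases}
\bh_n^T\bz_F+\bh_n^T\bx_t^{[i]}, & \text{if $n=n(t)$ for some $t\in F$},\\
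\bh_n^T\bz_F, & \text{otherwise}.
\end{cases}
\end{align}
By (\ref{key}), the first case covers $N-K$ databases. The other $K$ determine $\bz_F$ by the MDS property. Subtracting $\bh_n^T\bz_F$ in every frame, the user obtains $\bh_{n(t)}^T\bx_t^{[i]}$ for all $t\in\{1,\dots,L\}$.

\item \textit{Recovering the rows:} Each row of $W_i$ fills $K$ consecutive positions. By (\ref{key}), the user now has its coded symbols from $K$ distinct databases, and recovers it by the MDS property. This proves (\ref{reliability}).
\end{enumerate}

\subsection{Calculation of the Achievable Rate}

A frame misses exactly $K$ of the $N$ residues, and the sum (\ref{answer}) is empty precisely when all of $v_1,\dots,v_M$ are among them. Since $\bv$ is uniform, this has probability $R_c^M$. There are $N$ databases and $\frac{L}{N-K}$ frames, so the answer lengths $\ell_1,\dots,\ell_N$ satisfy
\begin{align}\label{mean}
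\sum_{n=1}^N\mathbb{E}[\ell_n]=N\cdot\frac{L}{N-K}\left(1-R_c^M\right)=L\,\frac{1-R_c^M}{1-R_c}.
\end{align}
The query determines $\ell_n$, and hence $H(A_n^{[i]})\leq H(Q_n^{[i]})+H(A_n^{[i]}|Q_n^{[i]})\leq M\log_q N+\mathbb{E}[\ell_n]$. Substituting into (\ref{rate}) gives
\begin{align}
\frac{1}{R}\leq\frac{1-R_c^M}{1-R_c}+\frac{NM\log_q N}{L}.
\end{align}
Letting $L\rightarrow\infty$ shows that $C\geq\frac{1-R_c}{1-R_c^M}$, which completes the achievability proof.

As in \cite{BU}, the capacity can also be attained exactly, with answers of fixed length. Take messages made of $N^M$ blocks of size $L$, indexed by $\bs\in\mathbb{Z}_N^M$. Keep the same queries, and let a database that receives $\bv$ answer block $\bs$ as if it had received $\bv+\bs$. Block $\bs$ is decoded as above, with $\bu+\bs$ in place of $\bu$. Whatever $\bv$ is, each database answers every possible query once. Its answer length is therefore constant, and the total download is exactly $N^M$ times (\ref{mean}).

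\section{Examples}

The following two examples illustrate the scheme and its relation to earlier ones. They are not needed for the proof.

\subsection{(5,3) Code with $M=2$}

Take $L=6$, and call the rows of the two messages $\ba_1,\ba_2$ and $\bb_1,\bb_2$. Positions $1,2,3$ carry the first row of a message, and positions $4,5,6$ carry the second. Suppose that the user wants $W_1$ and draws $\bu=(0,1)$. Then the six positions of $W_1$ go to databases $1,2,3,4,5,1$, and every database keeps positions $1$ and $6$ of $W_2$. Table~\ref{tab} lists the answers.

\begin{table}[h]
\centering
\caption{Answers for the (5,3) code with $M=2$, $i=1$ and $\bu=(0,1)$.}
\label{tab}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
frame & DB1 & DB2 & DB3 & DB4 & DB5\\ \hline
$\{1,2\}$ & $\bh_1^T(\ba_1+\bb_1)$ & $\bh_2^T(\ba_1+\bb_1)$ & $\bh_3^T\bb_1$ & $\bh_4^T\bb_1$ & $\bh_5^T\bb_1$\\ \hline
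$\{3,4\}$ & -- & -- & $\bh_3^T\ba_1$ & $\bh_4^T\ba_2$ & --\\ \hline
$\{5,6\}$ & $\bh_1^T(\ba_2+\bb_2)$ & $\bh_2^T\bb_2$ & $\bh_3^T\bb_2$ & $\bh_4^T\bb_2$ & $\bh_5^T(\ba_2+\bb_2)$\\ \hline
\end{tabular}
\end{table}

The user finds $\bb_1$ from databases $3,4,5$ and $\bb_2$ from databases $2,3,4$. After cancelling them, it finds $\ba_1$ from databases $1,2,3$ and $\ba_2$ from databases $4,5,1$. The download is $12$ symbols if $u_2=1$, and $9$ symbols for the other four values of $u_2$. Its mean is $\frac{48}{5}$, and $6/\frac{48}{5}=\frac{5}{8}$ agrees with (\ref{capacity}).

The table also shows that our scheme is not a relabeling of \cite[Construction~A]{Zhou} or \cite{Zhu}. There, every round involves every row of the desired message. Here, the first frame involves only $\ba_1$, and the last frame only $\ba_2$.

\subsection{Repetition Code with Any $M$}

Take $K=1$ and $L=N-1$, so that there is a single frame. A database returns the sum over $m$ of symbol number $v_m$ of $W_m$, where a message with $v_m=0$ is left out. This is the scheme of \cite{TSC}, except that \cite{TSC} also reduces the upload by fixing the sum of the coordinates of the key.

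\section{Converse Proof}\label{sec:conv}

\subsection{Notation and Independence of Answers}

Consider any private and reliable scheme. For $m\in\{0,\dots,M\}$, define
\begin{align}\label{defD}
D_m=\sum_{n=1}^N H(A_n^{[i]}|W_{1:m},Q^{[i]}).
\end{align}
The queries are independent of the messages. Hence, the $n$th term is the average of $H(\phi_n(v,\by_n)|W_{1:m})$ over the values $v$ of $Q_n^{[i]}$. By privacy, this average is the same for all $i$. We may therefore evaluate $D_m$ with any index $i$ that we like.

\begin{lemma}[Any $K$ answers are independent]\label{lem:indep}
Let $\ck$ be a set of $K$ databases. For all $i$ and $m$, the answers $A_n^{[i]}$, $n\in\ck$, are conditionally independent given $(W_{1:m},Q^{[i]})$.
\end{lemma}
\begin{Proof}
Fix the values of $W_{1:m}$ and $Q^{[i]}$. The rows of the remaining messages are still independent and uniform. By the MDS property, $\bw\mapsto(\bh_n^T\bw)_{n\in\ck}$ is a bijection of $\mathbb{F}_q^K$, so the coded symbols of these rows on the databases in $\ck$ are independent and uniform as well. Each answer is a function of the symbols on its own database.
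\end{Proof}

\subsection{Converse Proof for All $M$}

\begin{lemma}[Download recursion]\label{lem:rec}
For $m\in\{1,\dots,M\}$, we have $D_{m-1}\geq L+R_cD_m$.
\end{lemma}
\begin{Proof}
Evaluate both $D_{m-1}$ and $D_m$ with $i=m$, and let $\ck$ index the $K$ largest of the $N$ terms of $D_m$. Then,
\begin{align}
D_{m-1}&\geq H(A^{[m]}|W_{1:m-1},Q^{[m]}) \label{c1}\\
&=H(W_m,A^{[m]}|W_{1:m-1},Q^{[m]}) \label{c2}\\
&=L+H(A^{[m]}|W_{1:m},Q^{[m]}) \label{c3}\\
&\geq L+\sum_{n\in\ck}H(A_n^{[m]}|W_{1:m},Q^{[m]}) \label{c4}\\
&\geq L+\frac{K}{N}D_m, \label{c5}
\end{align}
where (\ref{c1}) is the subadditivity of entropy, (\ref{c2}) uses reliability (\ref{reliability}), and (\ref{c3}) is the chain rule together with the independence of $W_m$ from $(W_{1:m-1},Q^{[m]})$. In (\ref{c4}) we discard the answers outside $\ck$ and apply Lemma~\ref{lem:indep}, and (\ref{c5}) holds by the choice of $\ck$.
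\end{Proof}

Conditioning does not increase entropy, and $D_M\geq 0$. Applying Lemma~\ref{lem:rec} for $m=1,\dots,M$ therefore gives
\begin{align}
\sum_{n=1}^N H(A_n^{[i]})\geq D_0\geq L\left(1+R_c+\cdots+R_c^{M-1}\right).
\end{align}
By (\ref{rate}), no scheme has a rate above (\ref{capacity}). This completes the proof of Theorem~\ref{thm}.

The same argument covers two common variants of the model. If (\ref{reliability}) is relaxed to $H(W_i|A^{[i]},Q^{[i]})\leq\epsilon L$, then step (\ref{c2}) loses at most $\epsilon L$, and the bound holds with $(1-\epsilon)L$ in place of $L$. By Fano's inequality, a vanishing probability of error thus leaves the capacity unchanged. If the download is measured by the mean of answer lengths that are determined by the queries, then the bound still applies, because $\sum_n\mathbb{E}[\ell_n]\geq D_0$.

\section{Conclusions}

We gave a short proof of the Banawan--Ulukus formula for the PIR capacity of MDS-coded databases. Each half of the proof explains one form of the formula. In the round-robin scheme, a frame delivers $N-K$ desired symbols, and each of the $N$ databases skips it with probability $R_c^M$; this gives $\frac{1-R_c}{1-R_c^M}$. In the converse, each message costs its own length plus a fraction $R_c$ of the cost of the remaining messages; this gives $(1+R_c+\cdots+R_c^{M-1})^{-1}$.

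\begin{thebibliography}{10}

\bibitem{Chor}
B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan.
Private information retrieval.
\emph{Journal of the ACM}, 45(6):965--981, 1998.

\bibitem{SunJafar}
H.~Sun and S.~A. Jafar.
The capacity of private information retrieval.
\emph{IEEE Transactions on Information Theory}, 63(7):4075--4088, 2017.

\bibitem{Tajeddine}
R.~Tajeddine, O.~W. Gnilke, and S.~El~Rouayheb.
Private information retrieval from MDS coded data in distributed storage systems.
arXiv:1602.01458.

\bibitem{BU}
K.~Banawan and S.~Ulukus.
The capacity of private information retrieval from coded databases.
arXiv:1609.08138, September 2016.

\bibitem{XuZhang}
J.~Xu and Z.~Zhang.
On sub-packetization and access number of capacity-achieving PIR schemes for MDS coded non-colluding servers.
arXiv:1712.02466.

\bibitem{TSC}
C.~Tian, H.~Sun, and J.~Chen.
Capacity-achieving private information retrieval codes with optimal message size and upload cost.
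arXiv:1808.07536.

\bibitem{Zhou}
R.~Zhou, C.~Tian, H.~Sun, and T.~Liu.
Capacity-achieving private information retrieval codes from MDS-coded databases with minimum message size.
arXiv:1903.08229.

\bibitem{Zhu}
J.~Zhu, Q.~Yan, C.~Qi, and X.~Tang.
A new capacity-achieving private information retrieval scheme with (almost) optimal file length for coded servers.
arXiv:1903.06921.

\bibitem{Freij}
R.~Freij-Hollanti, O.~W. Gnilke, C.~Hollanti, and D.~A. Karpuk.
Private information retrieval from coded databases with colluding servers.
arXiv:1611.02062.

\bibitem{Byzantine}
R.~Tajeddine, O.~W. Gnilke, D.~Karpuk, R.~Freij-Hollanti, and C.~Hollanti.
Private information retrieval from coded storage systems with colluding, Byzantine, and unresponsive servers.
arXiv:1806.08006.

\end{thebibliography}

\end{document}
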